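\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Typical networks of Krein strings]{An inverse spectral problem for typical networks of Krein strings of unknown shape}
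\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We study an inverse spectral problem for Krein strings on an arbitrary compact graph, in which the graph, its edge lengths and the mass distribution are all unknown.
 The data are the spectrum of the network and the spectra obtained by clamping one of finitely many marked points.
 For a Baire typical mass distribution, we show that these data determine the network among all finite networks if and only if every point of the graph lies on a simple arc between two marked points.
 In particular, three spectra typically suffice on every graph without cut points, whatever its edge lengths and its number of cycles, while two spectra typically do not.
\end{abstract}

\maketitle

\section{Introduction}

The standing waves of a string with mass distribution $\omega$ are the solutions of
\begin{align}\label{eqnSP}
 -f'' = z\, f\, \omega.
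\end{align}
Krein allowed $\omega$ to be an arbitrary non-negative Borel measure and proved that it is determined by a spectral function \cite{KK}, \cite{KW}.
For a finite string this means that two spectra determine $\omega$ up to scaling, in analogy with Borg's theorem \cite{Bo}.
Strings that carry only finitely many point masses are called Stieltjes strings. They can be recovered by a continued fraction, and all other strings are weak$^\ast$ limits of them.

Additional spectra can also be produced by clamping a string at an interior point. This leads to the three-spectra problems of \cite{Pi}, \cite{GS}, \cite{Ec1} and from there to star graphs.
Stars of Stieltjes strings were treated in \cite{BP}, \cite{PRT}.
The starting point of the present article is the work of Eckhardt \cite{Ec2}, who recovers a general measure on a given star from the spectrum of the star, the spectra of all its edges and certain coupling matrices. The latter are not needed when the spectra are disjoint.
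He also singles out, as a particularly delicate question, how much of the graph itself is encoded in spectral data.

For trees with sufficiently regular coefficients, both the graph and the coefficients can be found from measurements at the leaves; see \cite{Be}, \cite{BW}, \cite{Yu1}, \cite{AK}.
These methods work inwards from the leaves and come to a halt at the first cycle.
On a known graph with cycles, Yurko \cite{Yu2} recovers a potential from a family of spectra whose size grows with the graph.
Kurasov \cite[Chapters~21--23]{Ku} recovers graph and potential, under further assumptions, when the observation points cut the graph into trees or when the magnetic fluxes through the cycles can be varied; see also \cite{AE} for a graph with one cycle.
If the density is known to be constant, then one spectrum determines the graph within the class of graphs with rationally independent edge lengths \cite{GuSm}, \cite{KN}, and for commensurable lengths all graphs with a given boundary response can be listed \cite{Ka}.
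Discrete weighted graphs are recovered in \cite{BILL} under a condition on the distances to the observed vertices.
None of these results applies to an unknown density on a graph with many cycles that is observed at only two or three points.

We consider the following problem.
A compact metric graph $\G$ carries a finite measure $\omega$, and \eqref{eqnSP} is equipped with Kirchhoff conditions at all vertices.
A finite set $X$ of points is marked.
We are given the spectrum $\sigma$ of this network and, for each $x\in X$, the spectrum $\sigma_x$ of the network clamped at $x$.
Nothing else is known, not even the number of edges.
Do these data determine $\G$ and $\omega$, apart from scaling and from massless appendages?

Our main result, Theorem~\ref{thmIP}, settles this question for typical measures, on every graph and for every choice of marked points.
{\em If each point of $\G$ lies on a simple arc between two marked points, then the answer is yes for typical $\omega$. Otherwise, it is no for typical $\omega$.}
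Thus, on a graph without cut points, the three spectra belonging to any two marked points typically determine the topology, all edge lengths and the measure.
No assumption is made on the edge lengths, and the competing networks need not be typical.
The word typical refers to Baire category in the weak$^\ast$ topology, as well as in the total variation norm among purely atomic measures.
Some exceptional set is unavoidable, as a homogeneous circle shows.
We should add that typical measures are singular, and that our proof gives no test for an individual measure.

Since no eigenvalue asymptotics are available for such measures, the argument is algebraic.
We load one edge with a large number of generic point masses and differentiate the assumed coincidence of spectra with respect to them.
Differentiating a coincidence at a generic point is a device known from rigidity theory \cite{Co}, and the commutators that appear are familiar from the inverse eigenvalue problem for graphs \cite{Bar}.
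Our main step is to deduce from the resulting relations that any competing network contains an exact copy of some of these masses.
This produces a new marked point inside the unknown graph, and a category argument allows us to repeat the step until the marked points are dense.

Networks and their Green's functions are introduced in Section~\ref{s2}.
Section~\ref{s3} collects properties of generic Stieltjes strings, and Section~\ref{s4} contains the main step.
We pass to typical measures in Section~\ref{s5}, before we state and prove the main theorem in Section~\ref{s6}.

One elementary observation will be used repeatedly.
The degree of a rational function of $z$ is its order of growth at infinity, with $\deg 0=-\infty$.
Suppose that three rational functions satisfy $b_{j-1}y_{j-1}+a_jy_j+b_jy_{j+1}=zy_j$ with real coefficients and $b_{j-1}b_j\neq0$. Then
\begin{align}\label{eqnDeg}
 y_j\neq 0 \text{ and } \deg y_j\geq \deg y_{j\mp1} \quad\Longrightarrow\quad \deg y_{j\pm1}=\deg y_j+1.
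\end{align}

\section{A network of Krein strings}\label{s2}

A metric graph $\G$ is glued together from finitely many edges, each of which is a compact interval of positive length or a half-line.
Loops and multiple edges are allowed. Graphs are connected unless stated otherwise, and $d$ denotes the path distance.
A {\em network} is a triple $(\G,X,\omega)$, where $X$ is a finite, non-empty and labelled set of {\em marked} points and $\omega$ is a non-zero, finite and non-negative Borel measure with $\int d(x,\cdot\,)\,d\omega<\infty$ for $x\in\G$.
Marked points are always counted among the vertices.
Quantities that belong to a second network will carry a tilde. In particular, $\tilde x$ is the marked point with the same label as $x\in X$.

Let $H$ be the space of real, continuous and locally absolutely continuous functions on $\G$ with finite energy $\En(f)=\int_\G (f')^2dx$.
Since $|f(x)-f(y)|^2\leq d(x,y)\En(f)$, the squared norm $\En(f)+\int f^2d\omega$ turns $H$ into a Hilbert space with reproducing kernels $k_x$.
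The operator $T$ in $H$ defined by $\spr{Tf}{g}=\int fg\,d\omega$ satisfies $0\leq T\leq \Id$ and has finite trace $\int k_x(x)d\omega(x)$.
Its non-zero eigenvalues are the numbers $(1+\lambda)^{-1}$, where $\lambda$ runs through the eigenvalues of
\begin{align*}
 \En(f,h)=\lambda\int_\G fh\,d\omega, \quad h\in H.
\end{align*}
This is the weak form of \eqref{eqnSP} with Kirchhoff conditions.
We write $\sigma$ for the list $0=\lambda_1<\lambda_2\leq\cdots$ of these eigenvalues, with multiplicities.
If the support of $\omega$ has only $N$ points, then there are $N$ eigenvalues and we put $\lambda_j=\infty$ for $j>N$.
Upon replacing $H$ with the subspace where $f(x)=0$, we obtain the clamped spectrum $\sigma_x$.
By {\em the spectra} of the network we mean $\sigma$ together with all $\sigma_x$, $x\in X$.

The spectra do not change if all lengths are multiplied by a constant and $\omega$ is divided by it, or if a massless graph is attached at a single point.
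A network that arises by these operations, up to an isometry respecting measure and labels, is called a {\em trivial modification}.
A network is {\em determined by its spectra} if every network with the same spectra is a trivial modification of it.

For $s>0$, the Green's function
\begin{align*}
 G_s(x,y)=\spr{(\Id+(s-1)T)^{-1}k_x}{k_y}, \quad x,\,y\in\G,
\end{align*}
is the reproducing kernel of the form $\En(f)+s\int f^2d\omega$. Hence
\begin{align}\label{eqnVar}
 \frac{1}{G_s(x,x)}=\min\biggl\lbrace \En(f)+s\int_\G f^2d\omega \,\bigg|\, f\in H,~f(x)=1\biggr\rbrace.
\end{align}
The minimizer is $G_s(x,\cdot\,)/G_s(x,x)$, and truncation shows that it has values in $[0,1]$.
Cramer's rule for Fredholm determinants gives
\begin{align}\label{eqnProd}
 G_s(x,x)=\frac{1}{s\,\omega(\G)}\prod_{\mu\in\sigma_x}\biggl(1+\frac{s}{\mu}\biggr)\prod_{\lambda\in\sigma\backslash\lbrace0\rbrace}\biggl(1+\frac{s}{\lambda}\biggr)^{-1},
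\end{align}
where the first factor is fixed by the contribution of the constant eigenfunction.
The Green's function also determines the effective resistance
\begin{align}\label{eqnRes}
 R(x,y)=\sup_{\En(f)\leq1}|f(x)-f(y)|^2=\lim_{s\downarrow0}\,\bigl(G_s(x,x)-2G_s(x,y)+G_s(y,y)\bigr).
\end{align}
On a graph with at most $K$ edges one has $d/(2K)\leq R\leq d$; for the lower bound, test with $\min(d(x,\cdot\,),d(x,y))$.
Computing the trace of the form $\int f^2d\omega$ with respect to $\En$ on the subspace where $f(x)=0$ yields
\begin{align}\label{eqnTrace}
 \sum_{\mu\in\sigma_x}\frac{1}{\mu}=\int_\G R(x,y)\,d\omega(y).
\end{align}

\begin{lemma}\label{lemCont}
 Consider networks on $\G$ whose measures $\omega_k$ converge to $\omega$ when tested against bounded continuous functions.
 Then $G_{k,s}(x,y)\rightarrow G_s(x,y)$ locally uniformly in $(s,x,y)$, and $\limsup_k\lambda_j(\omega_k)\leq\lambda_j(\omega)$ for all $j$.
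 If $\G$ is compact, then the $j$-th elements of $\sigma$ and of $\sigma_x$ converge in $[0,\infty]$.
 The same holds if the lengths of the compact edges vary as well and converge to positive limits.
\end{lemma}

\begin{proof}
 Let $s_k\rightarrow s>0$, $x_k\rightarrow x$ and $f_k=G_{k,s_k}(x_k,\cdot\,)$.
 Some compact set carries a mass that is bounded from below for large $k$, so that $f_k(x_k)$ is bounded by \eqref{eqnVar}.
 This number dominates $\sup|f_k|$ and $\En(f_k)$.
 Along a subsequence, $f_k$ therefore converges locally uniformly and $f_k'$ converges weakly in $L^2$.
 For bounded $h\in H$ we may pass to the limit in $\En(f_k,h)+s_k\int f_kh\,d\omega_k=h(x_k)$.
 As such $h$ are dense, the limit of $f_k$ is $G_s(x,\cdot\,)$.

 The upper bound for the eigenvalues follows from the min-max principle with bounded test functions.
 On a compact graph, orthonormal eigenfunctions with bounded eigenvalues have uniformly convergent subsequences by the Arzel\`a--Ascoli theorem. Their limits are orthonormal in $L^2(\omega)$, which gives the lower bound.
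 Finally, rescaling the edges only multiplies the energy on each edge by a factor tending to one.
\end{proof}

Suppose that a point $\tilde y\in\tilde\G$ is assigned to every $y$ in a set $Y\supseteq X$.
We say that {\em the Green's functions agree on $Y$} if $\tilde G_s(\tilde x,\tilde y)=G_s(x,y)$ for all $x$, $y\in Y$ and $s>0$.

\begin{lemma}\label{lemRigid}
 Let $\G$ be compact. If $\tilde\sigma=\sigma$ and the Green's functions agree on a dense subset of $\G$ containing $X$, then the second network is a trivial modification of the first.
\end{lemma}

\begin{proof}
 By \eqref{eqnRes}, the map $y\mapsto\tilde y$ preserves resistances. It thus extends to a continuous injection $\iota:\G\rightarrow\tilde\G$ which preserves the Green's functions.
 In any metric graph, $R(x,y)/d(x,y)\rightarrow1$ as $x$ and $y$ approach a common point.
 Hence $\iota$ preserves the lengths of paths and identifies $\G$ with a subgraph of $\tilde\G$.
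 An arc outside of this subgraph which joins two distinct points of it would strictly decrease their resistance.
 So every component of the complement is attached at a single point.

 The assignment $k_x\mapsto\tilde k_{\iota(x)}$ extends to an isometry $\mathsf{J}:H\rightarrow\tilde H$ with $\mathsf{J}^\ast f=f\circ\iota$.
 Differentiating the Green's functions at $s=1$ gives $\mathsf{J}^\ast\tilde T\mathsf{J}=T$.
 Since $\tilde T$ is non-negative and has the same trace as $T$, it vanishes on the orthogonal complement of the range of $\mathsf{J}$, and so $\tilde T=\mathsf{J}T\mathsf{J}^\ast$.
 In particular, $\int f\,d\tilde\omega=\int f\circ\iota\,d\omega$ for all $f\in\tilde H$, which means that $\tilde\omega$ is the image of $\omega$.
\end{proof}

We say that $X$ {\em spans} a compact, possibly disconnected graph containing it if, for every point $c$ of the graph, each component of the complement of $c$ contains a point of $X$.
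Every component of the graph then meets $X$.
For connected graphs, Menger's theorem shows that this is equivalent to the condition on arcs in the introduction.

From now on, the vertices of a compact graph $\G$ spanned by $X$ are taken to be precisely the marked points and the points of degree other than two.
Note that there are no loops and that unmarked vertices have degree at least three.
An edge $e$ is called {\em removable} if $X$ still spans the graph $\G\backslash e$ obtained by deleting the interior of $e$.
The next lemma is a variant of Whitney's ear decomposition \cite{Wh}.

\begin{lemma}\label{lemEar}
 Suppose that $X$ spans $\G$. If all vertices are marked, then every edge is removable. Otherwise, there is a removable edge with an unmarked endpoint.
\end{lemma}

\begin{proof}
 The first claim holds because $X$ spans every loopless graph with vertex set $X$.
 For the second one, we may therefore choose a maximal proper subgraph $\G'$ which contains $X$ and all edges with two marked endpoints and is spanned by $X$.
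 A component of $\G\backslash\G'$ contains no marked point and thus has at least two boundary points.
 Hence it contains an open arc joining two distinct points of $\G'$.
 The union of $\G'$ and this arc is again spanned by $X$, and so it equals $\G$.
 The points of the arc are then unmarked and of degree two. This makes it a single edge with the required properties.
\end{proof}

\section{Generic Stieltjes strings}\label{s3}

Let the measure of a network consist of finitely many atoms $x$ with masses $m_x$.
Denote by $M$ the diagonal matrix of masses and by $L$ the matrix of the quadratic form that assigns to a function on the atoms the least energy of its extensions.
Then $\sigma$ is the spectrum of $A=M^{-1/2}LM^{-1/2}$, and the kernel of $A$ is spanned by the vector $\sqrt m$.
For atoms $x$ and $y$ one has
\begin{align}\label{eqnGreenM}
 G_s(x,y)=(L+sM)^{-1}_{xy}=\frac{(A+s)^{-1}_{xy}}{\sqrt{m_xm_y}}=\sum_{\lambda\in\sigma}\frac{\phi_\lambda(x)\phi_\lambda(y)}{\lambda+s},
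\end{align}
where the eigenfunctions $\phi_\lambda$ are orthonormal in $L^2(\omega)$ and $\phi_0=\omega(\G)^{-1/2}$.
In particular, $\sum_\lambda\phi_\lambda(x)\phi_\lambda(y)$ equals $1/m_x$ if $x=y$ and vanishes otherwise.
We write $\delta_x$ for the standard unit vectors, and call two distinct atoms {\em neighbours} if $A_{xy}\neq0$.

\begin{lemma}\label{lemGalois}
 Suppose that there are at least two atoms and that the masses are algebraically independent over a field $\F\subset\R$ containing the entries of $L$.
 Then all eigenvalues are simple and
 \begin{align*}
  \sum_{\lambda\in S}\phi_\lambda(x)\phi_\lambda(y)\neq0
 \end{align*}
 for all atoms $x$, $y$ and every non-empty set $S$ of non-zero eigenvalues.
 In particular, no eigenfunction vanishes at an atom.
\end{lemma}

\begin{proof}
 Regard $\det(L-zM)/z$ as a polynomial over $\F$ in $z$ and the masses.
 It has degree one in each mass.
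 It equals $-\tau\sum_xm_x$, where $\tau>0$ is the common value of the diagonal cofactors of $L$, plus terms that contain $z$ and at least two masses.
 In any factorization, setting $z=0$ shows that one factor involves all masses.
 The other one then depends on $z$ alone and divides $\tau$.
 So the polynomial is irreducible, and by Gauss' lemma it is irreducible in $z$ over the field $\F(m)$ generated by the masses.

 Consequently, the non-zero eigenvalues are simple and are permuted transitively by the Galois group.
 The residues $\phi_\lambda(x)\phi_\lambda(y)$ of the rational function $(L+sM)^{-1}_{xy}$ are permuted along with them.
 If their sum over $S$ were zero, then averaging over the group would show that their sum over all non-zero eigenvalues is zero.
 However, this sum equals $1/m_x-1/\omega(\G)$ or $-1/\omega(\G)$.
\end{proof}

For the rest of this section and for the next one, we fix a compact graph $\G$ spanned by $X$ and a removable edge $e$.
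A finitely supported measure is called {\em generic} if all vertices are atoms, every edge has at least two atoms in its interior, and the masses are algebraically independent over the field $\F$ generated by the lengths $\ell_{xy}$ of the segments between neighbouring atoms.
In this case
\begin{align*}
 (Lf)(x)=\sum_{y\text{ neighbour of }x}\frac{f(x)-f(y)}{\ell_{xy}},
\end{align*}
and two distinct atoms have at most one common neighbour.

\begin{corollary}\label{corQ}
 Let $\omega$ be generic with $N$ atoms.
 Suppose that the measure of a second network is supported on at most $N$ points and that $\tilde G_s(\tilde x,\tilde x)=G_s(x,x)$ for all $x\in X$ and $s>0$.
 Then it has $N$ atoms, including all marked points, and there is an orthogonal matrix $Q$ with
 \begin{align}\label{eqnQ}
  \tilde A&=Q^\top AQ, & Q\sqrt{\tilde m}&=\sqrt m, & Q\delta_{\tilde x}&=\delta_x,\quad x\in X.
 \end{align}
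\end{corollary}

\begin{proof}
 By Lemma~\ref{lemGalois}, the function $G_s(x,x)$ has $N$ poles. So \eqref{eqnProd} shows that $\tilde\omega$ has $N$ atoms and that $\tilde\sigma=\sigma$.
 As $G_s(x,x)\rightarrow0$ for $s\rightarrow\infty$, the point $\tilde x$ is an atom by \eqref{eqnVar}.
 Comparing residues gives $\tilde\phi_\lambda(\tilde x)=\pm\phi_\lambda(x)$ and $\tilde m_{\tilde x}=m_x$.
 Normalize the eigenfunctions such that all signs are positive at one marked point $x$.
 Let $S$ be the set of eigenvalues with a negative sign at another marked point $y$, and note that $0\notin S$.
 The sums $\sum_\lambda\phi_\lambda(x)\phi_\lambda(y)$ and $\sum_\lambda\tilde\phi_\lambda(\tilde x)\tilde\phi_\lambda(\tilde y)$ both vanish. Subtracting them and using Lemma~\ref{lemGalois}, we find that $S$ is empty.
 It remains to let $Q$ map $\sqrt{\tilde m}\,\tilde\phi_\lambda$ to $\sqrt m\,\phi_\lambda$.
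\end{proof}

We number the atoms on the closed edge $e$ consecutively by $0,\ldots,n+1$, set $P=\lbrace1,\ldots,n\rbrace$ and denote by $O$ the set of all atoms outside of $P$.
For $\mu\in\C$, let $\cV_\mu$ be the space of complex functions $f$ on $O\cup\lbrace1,n\rbrace$ that vanish on $X$ and satisfy
\begin{align}\label{eqnEV}
 (Lf)(x)=\mu\, m_xf(x)
\end{align}
for all $x\in O$.
These are the oscillations of the rest of the network which are driven through $e$ and cannot be noticed at the marked points.

\begin{lemma}\label{lemSilent}
 The following holds for every generic measure.
 \begin{enumerate}
  \item The space $\cV_1$ is trivial.
  \item Let $f$, $g\in\cV_\mu$. Suppose that a function $h$ on $\lbrace0,\ldots,n+1\rbrace$ satisfies \eqref{eqnEV} on $P$, coincides with $g$ at $0$ and $1$, and coincides with $f$ at $n$ and $n+1$. Then $f=g=0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
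 Let $\mu\neq0$ and $0\neq f\in\cV_\mu$. Denote the support of $f$ by $S^+$ and put $S=S^+\cap O$.
 The set $S$ is not empty, since otherwise the equations at $0$ and $n+1$ would give $f=0$.
 It contains no marked point and $X$ spans $\G\backslash e$. Hence at least two atoms of $O\backslash S$ have a neighbour in $S$.
 At each of them, \eqref{eqnEV} is a linear relation over $\F$ between at least two of the values of $f$ on $S^+$.
 The two relations have at most one of these values in common and are therefore independent.
 After one value has been normalized to one, the values of $f$ thus generate a field of transcendence degree at most $|S^+|-3\leq|S|-1$ over $\F$.
 On the other hand, \eqref{eqnEV} expresses the $|S|$ independent masses on $S$ rationally through these values and $\mu$.
 It follows that $\mu$ is transcendental over $\F$ and that $|S^+|=|S|+2$.
 This proves (i). It also shows that $f(1)f(n)\neq0$, so that $\cV_\mu$ is one-dimensional.

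 We turn to (ii), first for $\mu\neq0$.
 If one of $f$ and $g$ vanishes, then so does $h$, and hence so does the other one.
 Suppose that neither vanishes, and let $\F'$ be generated over $\F$ by all masses except $m_1$.
 By (i), the linear system defining $\cV_z$ has a maximal minor that is a non-zero polynomial in $z$ over $\F'$.
 Thus $\mu$ is algebraic over $\F'$, and the line $\cV_\mu$ is defined over $\F'(\mu)$.
 This field consequently contains $h(0)/h(1)$ and $h(n+1)/h(n)$. By the equations at $n,\ldots,2$, it contains $h(2)/h(1)$ as well.
 The equation at $1$ now puts $m_1$ into $\F'(\mu)$, which is impossible.

 Finally, let $\mu=0$. For $f\in\cV_0$ denote by $\alpha(f)$ and $\beta(f)$ its slopes at $0$ and $n+1$, directed into $e$.
 Summing \eqref{eqnEV} over $O$ gives $\alpha+\beta=0$ on $\cV_0$.
 As $h$ is linear along $e$, we get $\alpha(g)=-\beta(f)=\alpha(f)$.
 So both slopes of $f-g$ vanish, which forces it to be constant on every component of $\G\backslash e$.
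 Since it vanishes on $X$, we have $f=g$.
 Now $f$ and $h$ combine to an element of the kernel of $L$ that vanishes on $X$ and hence everywhere.
\end{proof}

\section{An edge with many masses}\label{s4}

The position of an atom inside an edge is its distance, along the edge, from a chosen endpoint.
We call a generic measure {\em $r$-generic} if $|O|\leq r$ and at least $n-r$ atoms of $P$ can be declared {\em free}, in the sense that their positions are algebraically independent over the field generated by the edge lengths and the positions of all the remaining atoms.

\begin{proposition}\label{propKey}
 For all $K$, $r\in\N$ there is an $n_0\in\N$ with the following property.
 Let $\omega$ be $r$-generic with $n\geq n_0$, and let a second network with at most $K$ edges satisfy the hypotheses of Corollary~\ref{corQ}.
 Then for more than $r$ atoms $y\in P$ there is a point $\tilde y\in\tilde\G$ such that the Green's functions agree on $X\cup\lbrace y\rbrace$.
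\end{proposition}

\begin{proof}
 Let $w_j$ be the columns of the matrix $Q$ from Corollary~\ref{corQ}, indexed by the atoms of $\tilde\omega$.
 We will show that more than $r$ of them have the form $\pm\delta_y$ with $y\in P$.
 This suffices, because the second equation in \eqref{eqnQ} then shows that the sign is positive and that the two masses are equal, so that \eqref{eqnGreenM} applies.
 Throughout, $\spr{\cdot}{\cdot}$ is the standard bilinear form, $n$ is large in terms of $K$ and $r$, and
 \begin{align*}
  C=3r+2(2K+1)^2+4.
 \end{align*}

 {\em Step 1: Differentiating the coincidence.}
 Define vectors $p$ and $q$ on $P$, with entries in $\R(z)$, by $p_1=z$, $p_2=z^2$, $q_n=z^{-n}$, $q_{n-1}=z^{1-n}$ and by requiring that $(A-z)p$ and $(A-z)q$ vanish at $2,\ldots,n-1$.
 From \eqref{eqnDeg} we get
 \begin{align}\label{eqnDegpq}
  \deg p_i&=i, & \deg q_i&=-i,\quad i\in P.
 \end{align}
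 By Lemma~\ref{lemSilent}~(i), the submatrix of $A-z$ with rows in $O$ and columns in $(O\backslash X)\cup\lbrace1,n\rbrace$ is injective over $\R(z)$, and so its transpose is surjective.
 We may thus extend $p$ and $q$ to $O$ in such a way that $(A-z)p$ and $(A-z)q$ are supported on $X$.
 Set $\tilde p=Q^\top p$ and $\tilde q=Q^\top q$. Then $(\tilde A-z)\tilde p$ and $(\tilde A-z)\tilde q$ are supported on the marked points too.

 The masses and the free positions are algebraically independent over the field generated by the edge lengths and the other positions.
 The partial derivative with respect to any one of them therefore extends to a derivation $\R\rightarrow\R$; see \cite[Section~VIII.5]{La}.
 Fix such extensions for the masses and the free positions of the atoms $2,\ldots,n-1$ and let $\cD$ be their real linear span, so that $\dim\cD\geq2n-r-4$.
 We apply derivations to matrices entrywise.
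 For $D\in\cD$, the matrix $DA$ is supported on $P\times P$ and tridiagonal there.
 It vanishes only if $D=0$. Indeed, in this case $D\sqrt m$ lies in the kernel of $A$ and vanishes on $O$, so that $D$ annihilates the masses, hence $L$, and hence the positions.

 The matrix $\Omega=(DQ)Q^\top$ is skew-symmetric. By \eqref{eqnQ}, it annihilates $\delta_x$ for all $x\in X$ and
 \begin{align*}
  D\tilde A=Q^\top\bigl(DA+(A-z)\Omega-\Omega(A-z)\bigr)Q.
 \end{align*}
 It follows that
 \begin{align*}
  \spr{\tilde p}{(D\tilde A)\tilde p}&=\spr{p}{(DA)p}, & \spr{\tilde p}{(D\tilde A)\tilde q}&=\spr{p}{(DA)q}.
 \end{align*}
 The products $p_i^2$ and $p_ip_{i+1}$ have distinct degrees, so the first identity shows that $D\mapsto D\tilde A$ is injective.
 Its range $\cZ$ lies in the space $\cS$ of real symmetric matrices whose off-diagonal entries vanish wherever those of $\tilde A$ do.

 The atoms of $\tilde\omega$ split into at most $2K+1$ {\em chains}, namely the sequences of atoms in the open edges and the single atoms at vertices.
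 Consecutive members of a chain are neighbours, and only its first and last member can have further neighbours.
 Hence $\dim\cS\leq2(n+r)+2(2K+1)^2$.
 Together with the second identity above and \eqref{eqnDegpq}, we conclude that
 \begin{align}\label{eqnZ}
  \cZ\text{ has codimension at most }C\text{ in }\cS, \qquad \deg\,\spr{\tilde p}{Z\tilde q}\leq1,\quad Z\in\cZ.
 \end{align}

 {\em Step 2: Selecting a long chain.}
 Some chain has at least $n/(2K+1)$ members, and $\tilde p$ and $\tilde q$ satisfy a three-term recurrence along it.
 Neither of them vanishes identically there, since the maps $w\mapsto\spr{p}{w}$ and $w\mapsto\spr{q}{w}$ are injective on the subspace $\R^P$ of codimension at most $r$.
 By \eqref{eqnDeg}, the degree of $\tilde p$ is thus affine with slope $\pm1$ on either side of an index where it is minimal, this index being excluded. The same holds for $\tilde q$.
 Delete these two indices as well as the ends of the chain, and keep the longest of the at most three remaining pieces.

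 Real vectors $w$ with distinct finite values of $\deg\,\spr{p}{w}$ are linearly independent.
 So there are at most $r$ such values besides $1,\ldots,n$, and similarly for $q$.
 After discarding at most $2r+2$ further indices at the ends of our piece, we may therefore label it by an interval of integers $I\subseteq[2,n-1]$ such that
 \begin{align*}
  \deg\tilde p_j&=j, & \deg\tilde q_j&=-i_j,\quad j\in I,
 \end{align*}
 where $i_j\in P$ is an affine function of $j$ with slope $\pm1$.
 The length $|I|$ tends to infinity with $n$.
 Let $J$ be the restriction of $\tilde A$ to $I$, a tridiagonal matrix with entries $a_j=J_{jj}$ and $b_j=J_{j,j+1}\neq0$.
 For all inner indices $j$ of $I$ we have
 \begin{align}\label{eqnRec}
  Aw_j=b_{j-1}w_{j-1}+a_jw_j+b_jw_{j+1}.
 \end{align}

 Consider the real subspaces
 \begin{align*}
  U&=\lbrace w \,|\, \deg\,\spr{p}{w}<1\rbrace, & V&=\lbrace w \,|\, \deg\,\spr{q}{w}<-n\rbrace.
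 \end{align*}
 Both intersect $\R^P$ trivially. Their elements are thus determined by their restrictions to $O$, and their dimensions are at most $r$.
 Removing leading terms one after the other by means of \eqref{eqnDegpq}, we find $u_j\in U$ and $v_j\in V$ such that
 \begin{align}\label{eqnTails}
  \begin{split}
  &w_j-u_j\text{ is supported on }\lbrace1,\ldots,j\rbrace\text{ and non-zero at }j, \\
  &w_j-v_j\text{ is supported on }\lbrace i_j,\ldots,n\rbrace\text{ and non-zero at }i_j.
  \end{split}
 \end{align}
 The entry $\Gamma_{jk}=\spr{w_j-u_j}{w_k-v_k}$ therefore vanishes for $j<i_k$ and is non-zero for $j=i_k$.
 Since the $w_j$ are orthonormal, the matrix $\Gamma-\Id$ has rank at most $2r$.

 {\em Step 3: We have $i_j=j$.}
 Suppose first that $i_j$ is decreasing.
 The matrix $\Gamma$ vanishes on the square formed by the indices with $j<i_j$, so there are at most $2r$ of them.
 For the indices with $j-i_j\geq2$, the products $\tilde p_j\tilde q_j$ have distinct degrees greater than one.
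 No non-zero diagonal matrix supported on these indices belongs to $\cZ$, so there are at most $C$ of them by \eqref{eqnZ}.
 This gives $|I|\leq2r+C+1$, which is false for large $n$.

 Hence $i_j=j-\kappa$ for some integer $\kappa$.
 If $\kappa<0$, then $\Gamma-\Id$ is triangular with diagonal entries $-1$, which would give $|I|\leq2r$.
 Suppose that $\kappa>0$.
 Then the matrix with entries $(\Gamma-\Id)_{j,k+\kappa}$, where $j$, $k\in I\cap(I-\kappa)$, is triangular with non-zero diagonal.
 Thus $\kappa\geq|I|-2r\geq C+2$.

 The Wronskian $W=b_j(\tilde p_{j+1}\tilde q_j-\tilde p_j\tilde q_{j+1})$ does not depend on $j$ and has degree $\kappa+1$.
 The entries $g_{jk}=\tilde p_{\min(j,k)}\tilde q_{\max(j,k)}/W$ have negative degree, and $zg=\Id+Jg$ holds in all rows but the first and the last one.
 Let $I'$ consist of the indices at distance greater than $C$ from both ends of $I$. Iterating, we obtain
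 \begin{align*}
  \frac{\tilde p_j\tilde q_j}{W}=\sum_{k=0}^C\frac{(J^k)_{jj}}{z^{k+1}}+O(z^{-C-2}),\quad j\in I'.
 \end{align*}
 For $Z\in\cZ$, the degree of $\spr{\tilde p}{Z\tilde q}/W$ is at most $-\kappa\leq-C-2$.
 So every diagonal $Z\in\cZ$ supported on $I'$ is orthogonal to the $C+1$ vectors $((J^k)_{jj})_{j\in I'}$, where $k=0,\ldots,C$.
 By \eqref{eqnZ}, these vectors are linearly dependent.
 In other words, there is a monic real polynomial $\pi$ with $1\leq\deg\pi\leq C$ and
 \begin{align}\label{eqnToda}
  \pi(J)_{jj}=0,\quad j\in I'.
 \end{align}

 These are equations of the kind that define the stationary Toda hierarchy \cite{Te}, and they leave $J$ too little freedom.
 To see this, let $\Lambda_j$ be the differential of $\pi(J)_{jj}$ with respect to the entries of $J$, regarded as a linear form on $\cS$.
 Order the entries as $\ldots,a_j,b_j,a_{j+1},\ldots$ and expand $\pi(J)_{jj}$ into a sum over closed walks.
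 If $\deg\pi=2k$, then the last entry that occurs is $b_{j+k-1}$, and it only occurs in the term $b_j^2\cdots b_{j+k-1}^2$.
 If $\deg\pi=2k+1$, then it is $a_{j+k}$, and it only occurs in $b_j^2\cdots b_{j+k-1}^2a_{j+k}$.
 The forms $\Lambda_j$, $j\in I'$, are thus linearly independent.
 On the other hand, the derivations that annihilate the coefficients of $\pi$ have codimension at most $C$ in $\cD$, and they satisfy $\Lambda_j(D\tilde A)=0$ by \eqref{eqnToda}.
 Hence $|I'|\leq2C$, which is false for large $n$. This proves that $\kappa=0$.

 {\em Step 4: The vectors $u_j$ and $v_j$ vanish.}
 By \eqref{eqnTails}, the vector $w_j$ coincides with $v_j$ on $O\cup\lbrace1,\ldots,j-1\rbrace$ and with $u_j$ on $O\cup\lbrace j+1,\ldots,n\rbrace$.
 Let $o_j$ be its restriction to $O$ and let $\cO$ be the span of all $o_j$, $j\in I$.
 Elements of $\cO$ vanish on $X$, as $w_j$ is orthogonal to the columns $\delta_x$.
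 Each $o\in\cO$ has unique extensions $u(o)\in U$ and $v(o)\in V$.
 Let $\hat o$ be the vector on $O\cup\lbrace1,n\rbrace$ that equals $o$ on $O$, $v(o)$ at $1$ and $u(o)$ at $n$, and define $\Theta o=(A\hat o)|_O$.
 Restricting \eqref{eqnRec} to $O$ gives
 \begin{align}\label{eqnTheta}
  \Theta o_j=b_{j-1}o_{j-1}+a_jo_j+b_jo_{j+1}.
 \end{align}

 By a block we mean an interval $B\subseteq I$ with at least two elements. We write $B'$ for $B$ enlarged by one index at each end, and $\cO_B$ for the span of the $o_j$ with $j\in B$.
 By \eqref{eqnTheta} we have $\cO_{B'}=\cO_B+\Theta\cO_B$.
 Among any $r+1$ successive enlargements, one leaves this space unchanged.
 It is then invariant under $\Theta$ and equals $\cO$, again by \eqref{eqnTheta}.
 Consequently, $\Theta$ maps $\cO$ into itself, and any $\rho=2r+4$ consecutive vectors $o_j$ span $\cO$.

 Evaluating \eqref{eqnRec} at an atom $k\in P$ with $k\leq j-2$ gives $(Av(o_j))_k=v(\Theta o_j)_k$.
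 We use this for the last $\rho$ inner indices of $I$, and argue in the same way at the other end, to obtain for all $o\in\cO$ that
 \begin{align}\label{eqnInter}
  \begin{split}
  (Av(o))_k&=v(\Theta o)_k,\quad 1\leq k\leq k_+=\max I-\rho-2, \\
  (Au(o))_k&=u(\Theta o)_k,\quad n\geq k\geq k_-=\min I+\rho+2.
  \end{split}
 \end{align}

 Now let $B\subseteq[k_-,k_+]$ be a block.
 The vectors $\sum_{j\in B}t_jw_j$ with $\sum_{j\in B}t_jo_j=0$ are supported on $B$ and form a space of dimension at least $|B|-\dim\cO$.
 They are orthogonal to all $w_k$ with $k\in I\backslash B$.
 On $B$, such a vector $w_k$ equals $u_k$ or $v_k$, according to whether $k$ lies to the left or to the right of $B$. There are at least $\rho$ indices of either kind.
 Hence the restrictions to $B$ of the elements of $u(\cO)+v(\cO)$ form a space of dimension at most $\dim\cO$.
 The space
 \begin{align*}
  \cK_B=\lbrace(o,o')\in\cO\times\cO \,|\, u(o)=v(o')\text{ on }B\rbrace
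 \end{align*}
 therefore has dimension at least $\dim\cO$.
 Clearly $\cK_{B'}\subseteq\cK_B$, and $\Theta\oplus\Theta$ maps $\cK_{B'}$ into $\cK_B$ by \eqref{eqnInter}.
 Starting in the middle of $I$ and enlarging at most $2r+1$ times, we find a block with $\cK_{B'}=\cK_B$.

 Suppose that $\cO\neq\lbrace0\rbrace$.
 Then the complexification of this $\cK_B$ contains an eigenvector $(o,o')$ of $\Theta\oplus\Theta$, with some eigenvalue $\mu$.
 By the definition of $\Theta$, the functions $f=\hat o/\sqrt m$ and $g=\hat o'/\sqrt m$ belong to $\cV_\mu$.
 Define $h$ as $v(o')/\sqrt m$ on $\lbrace0,\ldots,\max B\rbrace$ and as $u(o)/\sqrt m$ on $\lbrace\min B,\ldots,n+1\rbrace$.
 By \eqref{eqnInter}, it satisfies \eqref{eqnEV} on $P$.
 Lemma~\ref{lemSilent}~(ii) now gives $o=o'=0$, a contradiction.

 Thus $\cO=\lbrace0\rbrace$, so that $u_j=v_j=0$. It follows from \eqref{eqnTails} that $w_j=\pm\delta_j$ for all $j\in I$, and $|I|>r$ for large $n$.
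\end{proof}

\section{Typical mass distributions}\label{s5}

For a compact graph $\G$, let $\M(\G)$ be the set of all non-zero, finite and non-negative Borel measures on $\G$, equipped with the weak$^\ast$ topology.
This space is metrizable and locally compact.
Let $\M_{\mathrm{pp}}(\G)$ be the set of purely atomic measures in $\M(\G)$, equipped with the total variation norm. It is an open subset of a complete metric space.
In particular, both are Baire spaces.
We say that a property holds for {\em typical} $\omega$ if it holds on a residual subset of $\M(\G)$ and on a residual subset of $\M_{\mathrm{pp}}(\G)$.

Call a subset of $\M(\G)$ {\em thin} if every finitely supported measure can be approximated in norm by finitely supported measures that lie outside of its weak$^\ast$ closure.
A thin set is nowhere dense in both spaces. So a property is typical as soon as it holds outside of countably many thin sets.

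\begin{proposition}\label{propAdd}
 Suppose that $X$ spans $\G$ and that the point $y\notin X$ lies on a closed removable edge $e$.
 Then the following holds for typical $\omega$.
 Every network with the same spectra and the same total mass as $(\G,X,\omega)$ contains a point $\tilde y$ such that the Green's functions agree on $X\cup\lbrace y\rbrace$.
\end{proposition}

\begin{proof}
 For a measure $\omega$ and a second network, define the discrepancy
 \begin{align*}
  \Delta=\inf_{\tilde y\in\tilde\G}\ \max_{s\in[1,2]}\ \max_{x,x'\in X\cup\lbrace y\rbrace}\bigl|\tilde G_s(\tilde x,\tilde x')-G_s(x,x')\bigr|.
 \end{align*}
 By \eqref{eqnVar}, the value $\tilde G_s(\tilde y,\tilde y)$ tends to infinity as $\tilde y$ moves out along a half-line. So the infimum is attained.
 Since Green's functions are analytic in $s$, we only have to show that $\Delta=0$.

 Let $\mathcal{C}_K$ be the class of networks with at most $K$ edges whose compact edges have lengths in $[1/K,K]$.
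 Let $\mathcal{B}_K$ be the set of all $\omega\in\M(\G)$ for which some network in $\mathcal{C}_K$ has the same spectra, the same total mass and $\Delta\geq1/K$.
 As every network belongs to $\mathcal{C}_K$ for all large $K$, it suffices to prove that $\mathcal{B}_K$ is thin.

 Take a finitely supported measure and add small atoms at all vertices and at two interior points of every edge.
 Let $r$ be the number of atoms obtained so far, and choose $n_0$ as in Proposition~\ref{propKey}.
 Now add $n_0$ further small atoms in the interior of $e$ close to $y$, at positions that are algebraically independent over the field generated by the edge lengths and the previous positions.
 A final small change of all masses results in an $r$-generic measure $\omega_\ast$, with $N$ atoms, say.
 It can be made arbitrarily close in norm to the measure we started with.
 By Lemma~\ref{lemCont}, we can also arrange that replacing $y$ with any one of the last $n_0$ atoms changes the Green's function of $\omega_\ast$ on $X\cup\lbrace y\rbrace$ by less than $1/K$ for $s\in[1,2]$.

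 Suppose that some sequence $\omega_k\in\mathcal{B}_K$ converges to $\omega_\ast$ in the weak$^\ast$ topology, and choose corresponding networks in $\mathcal{C}_K$ with measures $\tilde\omega_k$.
 After passing to a subsequence, they have the same marked combinatorial graph and convergent edge lengths.
 We identify their graphs with the limiting one $\tilde\G$ by rescaling the edges.
 By \eqref{eqnTrace} and the bound $d\leq2KR$, the first moments of the measures $\tilde\omega_k$ are bounded.
 Hence these measures are tight, and we may assume that they converge, in the sense of Lemma~\ref{lemCont}, to a measure $\tilde\omega$ with finite first moment and total mass $\omega_\ast(\G)$.

 From \eqref{eqnProd} and Lemma~\ref{lemCont} we see that $\omega_\ast$ and $\tilde\omega$ satisfy $\tilde G_s(\tilde x,\tilde x)=G_s(x,x)$ for $x\in X$.
 The same lemma gives
 \begin{align*}
  \lambda_{N+1}(\tilde\omega)\geq\limsup_{k\rightarrow\infty}\lambda_{N+1}(\tilde\omega_k)=\lim_{k\rightarrow\infty}\lambda_{N+1}(\omega_k)=\infty,
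 \end{align*}
 so that $\tilde\omega$ is supported on at most $N$ points.
 Therefore Proposition~\ref{propKey} applies, and one of the atoms it provides is among the last $n_0$ ones.
 This shows that the limiting pair has discrepancy less than $1/K$.
 By Lemma~\ref{lemCont}, so does the $k$-th pair for large $k$, which is a contradiction.
 Thus $\omega_\ast$ lies outside of the closure of $\mathcal{B}_K$.
\end{proof}

\section{An inverse spectral problem}\label{s6}

We can now prove our main result.
Recall that being determined by the spectra refers to all networks, with any number of edges, any lengths and any measure.

\begin{theorem}\label{thmIP}
 Let $\G$ be a compact metric graph and let $X\subset\G$ be finite and non-empty.
 \begin{enumerate}
  \item If $X$ spans $\G$, then for typical $\omega$ the network $(\G,X,\omega)$ is determined by the spectra $\sigma$ and $\sigma_x$, $x\in X$.
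  \item If $X$ does not span $\G$, then for typical $\omega$ it is not determined by them.
 \end{enumerate}
\end{theorem}

\begin{proof}
 {\em Uniqueness.}
 Every finite superset of $X$ spans $\G$ as well.
 We choose a dense sequence of distinct points $y_1,y_2,\ldots$ in $\G\backslash X$ such that each $y_{k+1}$ lies on a closed edge which is removable with respect to $X_k=X\cup\lbrace y_1,\ldots,y_k\rbrace$.
 This is possible by Lemma~\ref{lemEar}: one first exhausts the unmarked vertices, and after that any point will do.
 For typical $\omega$, the conclusion of Proposition~\ref{propAdd} holds for all pairs $(X_k,y_{k+1})$, $k\geq0$, at once.

 Fix such an $\omega$ and a second network with the same spectra. After scaling, the total masses are equal.
 We obtain a point $\tilde y_1$ such that the Green's functions agree on $X_1$.
 It differs from all marked points by \eqref{eqnRes}, and $\tilde\sigma_{\tilde y_1}=\sigma_{y_1}$ by \eqref{eqnProd}.
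 So the two networks still have the same spectra after $y_1$ and $\tilde y_1$ have been marked.
 Continuing in this way, we find points $\tilde y_k$ such that the Green's functions agree on the union of all $X_k$.
 Now the claim follows from Lemma~\ref{lemRigid}.

 {\em Non-uniqueness.}
 Let $c\in\G$ be a point and $\cU$ a component of $\G\backslash\lbrace c\rbrace$ without marked points.
 A typical $\omega$ has full support, since the measures that vanish on a given open interval form a thin set.
 It also satisfies $\sigma\cap\sigma_c=\emptyset$.
 Indeed, the set of measures for which $\sigma$ and $\sigma_c$ have a common element in $[0,k]$ is closed by Lemma~\ref{lemCont}.
 It is thin because, by Lemma~\ref{lemGalois} and \eqref{eqnProd}, it contains no measure that has an atom at $c$ and satisfies the hypotheses of that lemma.

 Fix a measure with these two properties.
 Let $\mu_1,\mu_2,\ldots$ be the eigenvalues of $\cU$ clamped at $c$, let $f_i$ be eigenfunctions that are orthonormal in $L^2(\cU;\omega)$, and set $\gamma_i=(\int_\cU f_i\,d\omega)^2$.
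 An eigenfunction with mean zero, extended by zero, would be an eigenfunction of the whole network and give a point of $\sigma\cap\sigma_c$.
 Hence the $\mu_i$ are distinct and the $\gamma_i$ are positive.
 Moreover, $\sum_i\gamma_i=\omega(\cU)$ and $\sum_i1/\mu_i<\infty$.
 Expanding $1-f$ in eigenfunctions gives
 \begin{align}\label{eqnPhi}
  \min_{f(c)=1}\ \biggl(\int_\cU(f')^2dx+s\int_\cU f^2d\omega\biggr)=\sum_i\gamma_i\frac{s\mu_i}{s+\mu_i},\quad s>0.
 \end{align}

 We use the following case of Krein's theorem \cite{KK}, \cite{KW}, which results from applying it to the reciprocal of such a sum.
 Given distinct $\mu_i>0$ and numbers $\gamma_i>0$ with $\sum_i\gamma_i$ and $\sum_i1/\mu_i$ finite, there is a measure on $(0,\infty)$ with total mass $\sum_i\gamma_i$ and first moment $\sum_i1/\mu_i$ such that the string clamped at zero has precisely the eigenvalues $\mu_i$ and \eqref{eqnPhi} holds for $\cU=(0,\infty)$ and $c=0$.

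 Replace $\cU$ by two half-lines attached at $c$.
 On the first one, put a single atom of mass $\gamma_1$ at distance $1/(\gamma_1\mu_1)$ from $c$. It accounts for the first term in \eqref{eqnPhi}.
 On the second one, put the measure that Krein's theorem provides for the remaining terms.
 This changes neither $\sigma_c$ nor the total mass.
 By \eqref{eqnVar} and \eqref{eqnPhi}, it does not change $G_s(x,x)$ for $x\in X\cup\lbrace c\rbrace$ either.
 Using \eqref{eqnProd}, first at $c$ and then at the marked points, we see that the new network has the same spectra as the old one.
 It is not a trivial modification, because the support of its measure has an isolated point.
\end{proof}

If no single point disconnects $\G$, then any two points span it, whereas one point never spans a graph.
This gives the following analogue of the theorems of Borg and Krein.

\begin{corollary}\label{corThree}
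 Let $\G$ be a compact metric graph without cut points and let $a$, $b\in\G$ be distinct.
 For typical $\omega$, the three spectra $\sigma$, $\sigma_a$ and $\sigma_b$ determine the graph, its edge lengths, the points $a$, $b$ and the measure $\omega$ up to trivial modifications, while the two spectra $\sigma$ and $\sigma_a$ do not.
\end{corollary}

Since typical measures are dense in $\M_{\mathrm{pp}}(\G)$, every network of Stieltjes strings on a graph spanned by $X$ can be turned into one that is determined by its spectra through a purely atomic perturbation of arbitrarily small total variation.

We conclude with an example which shows that the exceptional set in Corollary~\ref{corThree} cannot be dispensed with, even among measures with full support.
For $t\in(0,1)$, join $a$ and $b$ by two homogeneous strings with lengths $1/t$ and $1/(1-t)$ and total masses $t$ and $1-t$.
Parametrize both by $[0,1]$ and write $f_1$, $f_2$ for the two parts of a function.
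In terms of $tf_1+(1-t)f_2$ and $\sqrt{t(1-t)}\,(f_1-f_2)$, the problem splits into a unit string with endpoints $a$, $b$ and a unit string clamped at both ends.
Hence none of the three spectra depends on $t$. For $t=1/2$, the network is a homogeneous circle with two antipodal marked points.

\end{document}
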